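# Twisted and untwisted homology of all dihedral quandles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integral quandle homology of every dihedral quandle $R_n$ in every degree, both untwisted and twisted by $T=-1$. This gives the Carter–Elhamdadi–Saito groups $H^j_{\rm TQ}(R_n;R_k)$ for all $n,k$ and all $j\ge2$. It also settles the Niebrzydowski–Przytycki annihilation conjecture for even dihedral quandles. Separately, we prove the rank conjecture of Carter, Elhamdadi and Saito.

## 1. Results

Let $\Lambda=\mathbb Z[T^{\pm1}]$ and $\mathbb Z_q=\mathbb Z/q$. For a quandle $X$, let $C_j(X)$ be the free $\Lambda$-module on $X^j$, modulo tuples with two equal adjacent entries. Its differential is
$$\partial(x_1,\dots,x_j)=\sum_{i=1}^j(-1)^i\big[T(x_1,\dots,\widehat{x_i},\dots,x_j)-(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_j)\big].$$
This complex defines the twisted quandle homology and cohomology of [CES]. We use the formula also for $j=1$, whereas [CES] sets $\partial_1=0$. This makes no difference in degrees $j\ge2$.

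The dihedral quandle $R_n$ is $\mathbb Z_n$ with $x*y=2y-x$. As a coefficient module it is $\Lambda/(n,T+1)$. Put
$$H_j^\pm(R_n)=H_j\big(C(R_n)/(T\mp1)\big).$$
Thus $H^+$ is ordinary integral quandle homology, and $H^-$ is the "positive" quandle homology of [CG].

### Previous results

*Twisted coefficients.* Carter, Elhamdadi and Saito computed $H_2^{\rm TQ}(R_3;R_3)$. They proved that $H^3_{\rm TQ}(R_3;R_3)\neq0$, and that $H^2_{\rm TQ}(R_n;R_n)$ has rank at least two for odd $n$. They conjectured the same rank bound for $H^2_{\rm TQ}(A;A)$ whenever $A=\Lambda/(n,h)$ and the extreme coefficients of $h$ are units mod $n$ [CES, end of §5]. Further low-degree computations are in [CG]. I know of no computation of $H^-(R_n)$ in all degrees for any $n\geq3$.

*Untwisted coefficients, $n$ odd.* The delayed Fibonacci conjecture of [NP1] for prime $n$ was proved by Clauwens [Cl] and Nosaka [N1]. Nosaka [N2] treats all odd $n$, among other connected quandles, and credits another computation of this case to Ishikawa. Saki and Faghihi [SF] bound the torsion exponent for all finite connected quandles.

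*Untwisted coefficients, $n$ even.* These quandles are disconnected, so those results do not apply. The Betti numbers are known [LN, EG], as are some low-degree groups. Niebrzydowski and Przytycki [NP2, §3] conjectured that $m$ annihilates the torsion in the homology of $R_{2m}$ unless $m=2^t$ with $t>1$, and that in the latter case the least annihilator is $2m$. Yang [Y] proved part of this.

### New results

Let $f_1=f_2=0$, $f_3=1$ and $f_j=f_{j-1}+f_{j-3}$.

**Theorem A.** *Let $j\ge1$.*

*(1) If $n$ is odd, then $H_j^-(R_n)\cong\mathbb Z_n^{f_{j+2}}$, and $H_j^+(R_n)\cong\mathbb Z_n^{f_j}$ for $j\geq2$.*

*(2) Put $a=\lfloor2^j/3\rfloor$, $b=\lfloor2^j/5\rfloor$ and $c=\lfloor(j-1)/2\rfloor$. Then*
$$H_j^+(R_{2m})\cong\begin{cases}(\mathbb Z\oplus\mathbb Z_m^{b})^2,&m\text{ odd},\\ (\mathbb Z\oplus\mathbb Z_2^{a-b}\oplus\mathbb Z_m^{b})^2,&m\equiv2 \pmod 4,\\ (\mathbb Z\oplus\mathbb Z_2^{a-b}\oplus\mathbb Z_m^{b-c}\oplus\mathbb Z_{2m}^{c})^2,&4\mid m.\end{cases}$$

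*(3) Let $a'$ and $b'$ be the integers nearest to $2^{j+1}/3$ and $2^{j+1}/5$. Let $c'=1$ for odd $j$ and $c'=0$ for even $j$. Then*
$$H_j^-(R_{2m})\cong\begin{cases}\mathbb Z_2\oplus\mathbb Z_m^{b'},&m\text{ odd},\\ \mathbb Z_2^{a'-b'}\oplus\mathbb Z_m^{b'-c'}\oplus\mathbb Z_{2m}^{c'},&m\text{ even}.\end{cases}$$

The formula for $H^+$ in (1) is the known result above, which our proof recovers. To my knowledge the other formulas are new.

By universal coefficients, Theorem A determines the twisted homology and cohomology of $R_n$ with coefficients in any module on which $T=\pm1$. For example,
$$H^j_{\rm TQ}(R_n;R_k)\cong\mathbb Z_{\gcd(n,k)}^{\,f_{j+1}+f_{j+2}}\qquad(n\text{ odd},\ j\geq2).$$
Proposition 6 extends the computation to all $\Lambda[\frac12]$-modules. Other coefficient modules for $R_n$ are not treated here.

**Corollary B.** *For every $j\ge3$, the torsion in the $j$-th quandle homology of $R_{2m}$ has exponent $m$ if $4\nmid m$, and exponent $2m$ if $4\mid m$. The same holds for rack homology.*

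So the conjecture of [NP2] is true when $4\nmid m$ and when $m$ is a power of two. For the remaining multiples of $4$ the correct exponent is $2m$.

**Theorem C.** *Let $A$ be any nonzero finite quotient ring of $\Lambda$. Then $H^2_{\rm TQ}(A;A)$ needs at least two generators, even as a $\Lambda$-module.*

This proves the conjecture of [CES], with rank meaning the minimal number of generators. One cannot ask for a free $A$-submodule of rank two, since Theorem A gives $H^2_{\rm TQ}(R_4;R_4)\cong\mathbb Z_2^3\oplus\mathbb Z_4$.

**Method.** Clauwens [Cl] used a loop space structure to compute quandle homology. Nosaka [N2] described the rack space of a connected quandle as a homotopy fibre, using amalgams of simplicial groups. Section 2 begins with a variant of that description. The two new steps are to replace the classifying spaces by a finite 4-complex, using the unit quaternions, and to prove a splitting theorem for modules over its loop algebra (Proposition 5).

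## 2. Reduction to a 4-complex

Put $(m,\nu)=(n,1)$ for odd $n$, and $(m,\nu)=(n/2,2)$ for even $n$. In the unit quaternions $S^3$, let $\rho=e^{\pi\mathbf i/m}$ and $G=\langle\rho,\mathbf j\rangle$. This group has order $4m$.

The elements $\rho^k\mathbf j$ form two conjugacy classes, according to the parity of $k$. Conjugating $\rho^k\mathbf j$ by $\rho^l\mathbf j$ gives $\rho^{2l-k}\mathbf j$. Put $g_1=\mathbf j$. If $\nu=2$, put $g_2=\rho\mathbf j$ for even $m$ and $g_2=-\mathbf j$ for odd $m$.

The union $X$ of the classes of the $g_i$, $1\le i\le\nu$, generates $G$. With $x*y=y^{-1}xy$ it is the quandle $R_n$. The centralizer of $g_i$ in $G$ is $G_i=\langle g_i\rangle\cong\mathbb Z_4$, which lies in the circle $S_i=\{\exp(\theta g_i):\theta\in\mathbb R\}$. Let $\mathbb Z^\pm$ be the $G$-module $\mathbb Z$ on which every $x\in X$ acts by $\pm1$.

Let $Y=S^3/G$. Let $D_i$ be the mapping cylinder of $S^3/G_i\to S^3/S_i=S^2$. It is a disc bundle of Euler number $\pm4$. Attach the $D_i$ to $Y$ by the $m$-fold coverings $\partial D_i=S^3/G_i\to Y$, obtaining
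$$F=Y\cup\bigcup_{i=1}^\nu D_i .$$
By van Kampen's theorem, $F$ is simply connected. For a space $K$ mapping to $F$, let $E(K)$ be the pullback of the path fibration of $F$.

**Proposition 1.** $H_*^\pm(R_n)\cong H_*(E(Y);\mathbb Z^\pm)$.

*Proof.* Let $\Gamma$ be the simplicial group obtained by amalgamating each singular complex $\operatorname{Sing}S_i$ with $G$ along $G_i$, degree by degree.

Let $\gamma_i$ be the 1-simplex $\theta\mapsto\exp(\pi\theta g_i/2)$, $0\le\theta\le1$. For $x=q^{-1}g_iq$ with $q\in G$, put $\gamma_x=q^{-1}\gamma_iq$. This does not depend on the choice of $q$. In the normalized chain algebra of $\Gamma$ we have
$$d\gamma_x=x-1,\qquad\gamma_x\,y=y\,\gamma_{x*y},\qquad\gamma_x^2=0 .$$
The last identity holds because $S_i$ is abelian, so the two shuffles cancel.

Filter $\Gamma$ by the number of letters from the circles. By the normal form theorem for amalgams, the $j$-th filtration quotient of $\mathbb Z\Gamma$ is, for $j\geq1$,
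$$\bigoplus_{i_1,\dots,i_j}\mathbb ZG\otimes J_{i_1}\otimes P_{i_1i_2}\otimes J_{i_2}\otimes\cdots\otimes J_{i_j}\otimes\mathbb ZG .$$
Here $J_i=\mathbb Z[\operatorname{Sing}S_i]/\mathbb ZG_i$, and the tensor products adjacent to $J_i$ are over $\mathbb ZG_i$. Also $P_{ii}=\mathbb Z[G\smallsetminus G_i]$, and $P_{il}=\mathbb ZG$ for $i\ne l$.

The chain complex of $J_i$ is free over $\mathbb ZG_i$, with equal left and right actions. Its homology $H_*(S_i,G_i)$ is free on $\gamma_i$, so it is homotopy equivalent to $\mathbb ZG_i\gamma_i$ as a complex of bimodules. By the Eilenberg–Zilber theorem, the $j$-th quotient has homology only in degree $j$, with basis
$$q\,\gamma_{x_1}\cdots\gamma_{x_j}\qquad(q\in G,\ x_k\in X,\ x_k\ne x_{k+1}).$$
These elements therefore span a $\mathbb ZG$-free subcomplex quasi-isomorphic to the chains of $\Gamma$. Tensor it over $G$ with $\mathbb Z^\pm$. The three identities above show that the result is $C(R_n)/(T\mp1)$, with differential $\pm\partial$. Hence $H_*^\pm(R_n)=H_*(G\backslash\Gamma;\mathbb Z^\pm)$.

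The space $G\backslash\Gamma$ is the homotopy fibre of $BG\to B\Gamma$. By Whitehead's theorem on amalgams [H, Theorem 1B.11], applied in each simplicial degree, $B\Gamma$ is the homotopy colimit of the diagram formed by the maps $BG\leftarrow BG_i\to BS_i$.

This diagram maps to $BS^3$, and homotopy fibres over a fixed base commute with homotopy colimits. So taking fibres over $BS^3$ turns $BG\to B\Gamma$ into $Y\to F$. These two maps therefore have the same homotopy fibre, compatibly with the maps to $BG$. ∎

### The prime 2 when $m$ is odd

Let $m$ be odd. The construction for $R_\nu$ uses the subgroup $\langle\mathbf j\rangle\subset G$ and the same $D_i$. It gives a map $(F',Y')\to(F,Y)$ that is an isomorphism on relative homology.

Since $G^{\rm ab}=\mathbb Z_4$, both $Y'$ and $Y$ have mod 2 Betti numbers $1,1,1,1$. The covering $Y'\to Y$ has odd degree, so by transfer it is a mod 2 homology isomorphism. The same then holds for $F'\to F$, for their loop spaces, and for $E(Y')\to E(Y)$. All the groups in question are finitely generated, so
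$$H_*^\pm(R_n)_{(2)}\cong H_*^\pm(R_\nu)_{(2)}.$$

For $R_1$, the complex vanishes above degree one and $H_1^-=0$. For $R_2$, it has rank two in each positive degree and $\partial=(T-1)\partial_0$, where $\partial_0$ is exact and has rank one in each positive degree. Thus $H_j^+(R_2)=\mathbb Z^2$ and $H_j^-(R_2)=\mathbb Z_2$ for $j\geq1$. This proves Theorem A at the prime 2 for odd $m$.

**From now until the end of §6, $p$ is a prime, $p$ is odd or $m$ is even, and coefficients are in $\mathcal O=\mathbb Z_{(p)}$.**

## 3. Cup products in $F$

The pair $(F,Y)$ has cohomology only in degrees 2 and 4. The group $H^2(F,Y)$ has the Thom classes $U_i$ as a basis. Orient $D_i$ so that $\langle U_i^2,D_i\rangle=4$.

The $g_i$ are conjugate in $S^3$. So, for a suitable orientation of $Y$, all the attaching maps have degree $+m$. Choose a fundamental cycle $\sigma$ of $Y$, and chains $D_k$ representing the relative fundamental classes, such that
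$$\partial D_k=m\sigma .$$

The exact sequence of the pair gives $H^3(F)=0$ and
$$0\to H^2(F,Y)\to H^2(F)\to H^2(Y)\to0 .$$
The last group is zero for odd $p$, and is $\mathbb Z_2^2$ for $p=2$. Since $H^2(F)$ is free, the classes $\xi_i=U_i/2$ form a basis of it. Let $\bar x_i$ be cycles representing the dual basis of $H_2(F)$. By the homology sequence of the pair, the complex $V$ with basis $\bar x_i,\sigma,D_i$ is quasi-isomorphic to the reduced chains of $F$.

For $p=2$, define $\alpha_i\in H^1(Y;\mathbb F_2)$ by $\alpha_i(g_l)=\delta_{il}$.

**Lemma 2.** *For any cocycles representing the $\xi_i$, there are $\lambda_{il}\in\mathcal O$, independent of $k$, with*
$$\langle\xi_i\cup\xi_l,D_k\rangle=\delta_{ik}\delta_{lk}+\tfrac m2\lambda_{il}.$$
*For $p=2$, the classes $\xi_i|_Y\bmod2=\alpha_i^2$ form a basis of $H^2(Y;\mathbb F_2)$, and $\lambda_{il}\equiv\langle\alpha_i\alpha_l^2,\sigma\rangle$. Modulo 2, the matrix $\lambda$ is $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ if $4\mid m$, and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ otherwise.*

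*Proof.* Represent $U_i$ by a cocycle vanishing on $Y$, and write $2\xi_i=U_i+\delta\eta_i$. Then
$$4\xi_i\xi_l=U_iU_l+\delta(\eta_iU_l+U_i\eta_l+\eta_i\,\delta\eta_l).$$
On $Y$ we have $\delta\eta_l=2\xi_l$. Evaluating on $D_k$ gives the formula, with $\lambda_{il}=\langle\eta_i\xi_l,\sigma\rangle$.

Let $p=2$. Then $\eta_i|_Y$ is a mod 2 cocycle with integral Bockstein $\xi_i|_Y$. The restriction of $\xi_i$ to $H^2(S^3/G_l)=\mathbb Z_4$ is $2\delta_{il}$. Hence $\eta_i|_Y$ represents $\alpha_i$, and $\xi_i|_Y$ reduces to $\alpha_i^2$. These classes form a basis by the exact sequence above.

By Poincaré duality, $\lambda$ is invertible mod 2. It is symmetric mod 2, because $Sq^1(\alpha_1\alpha_2)=0$ on the orientable manifold $Y$.

The group $G/\langle\rho^4\rangle$ is a central extension of $G^{\rm ab}=\mathbb Z_2^2$ by $\mathbb Z_2$, and its extension class pulls back to zero on $Y$.

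- If $4\mid m$, this group is dihedral, generated by the involutions $g_1,g_2$. So $\alpha_1\alpha_2=0$, and $\lambda_{12}\equiv0$.
- Otherwise it is the quaternion group. So $\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2=0$, and $\lambda_{ii}\equiv\lambda_{12}+\lambda_{21}\equiv0$.

Invertibility determines the remaining entries. ∎

## 4. The algebraic model

We use two standard facts. They follow from Adams' cobar theorem [A] and Brown's twisted tensor product [B], transferred to small complexes by the perturbation lemma [HK].

**(F1)** The chain algebra of $\Omega F$ is quasi-isomorphic to a differential graded (dg) algebra $B$ whose underlying algebra is the tensor algebra on the desuspension of $V$. Up to sign, the linear and quadratic parts of its differential are the boundary and the transferred reduced diagonal of $V$.

Write $x_i,s,r_i$ for the generators corresponding to $\bar x_i,\sigma,D_i$. They have degrees $1,2,3$.

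**(F2)** Let $(K,K')$ be a CW pair mapping to $F$, with a rank one local system $\mathcal L$ on $K$. Let $W$ be a finite free complex homotopy equivalent to $C_*(K,K';\mathcal L)$. Then $H_*(E(K),E(K');\mathcal L)$ is the homology of a right dg $B$-module $W\otimes B$ in which
$$dw\equiv\partial w\pm\sum_i(w\cap\xi_i)\,x_i\pmod{W\otimes B_{\ge2}} .$$
Here the cap products are transferred to $W$. (For local coefficients, apply Brown's natural construction to the associated cover of $K$.)

By (F1) and Lemma 2, after changing signs of generators,
$$dx_i=ds=0,\qquad dr_k=ms+x_k^2+\tfrac m2\sum_{i,l}\lambda_{il}x_ix_l .$$
No other terms are possible, for degree reasons. Adding a quadratic expression in the $x_i$ to $s$ changes the $\lambda_{il}$ by arbitrary elements of $2\mathcal O$. We use this to normalize $B$.

- **$p$ odd.** Take $\lambda=0$ and put $u_i=x_i$.

- **$p=2$ and $4\mid m$.** Take $\lambda=\operatorname{diag}(1,-1)$. Replace each $r_k$ by $r_k-\frac m2(r_1-r_2)$, and put $u_i=x_i$.

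- **$p=2$ and $m\equiv2\pmod4$.** Arrange that $dr_k=ms+x_k^2+z$, where $z=x_1x_2+x_2x_1$. Enlarge $\mathcal O$ to $\mathbb Z_{(2)}[\zeta]$, where $\zeta^2+\zeta+1=0$. This is a discrete valuation ring with uniformizer 2, free over $\mathbb Z_{(2)}$, so multiplicities of cyclic summands are unchanged. Take as new generators
$$u_1=x_1+\zeta x_2,\quad u_2=\zeta x_1+x_2,\quad s'=-\zeta\big(s+\tfrac2mz\big),\quad r_1'=r_1+\zeta^2r_2,\quad r_2'=\zeta^2r_1+r_2 .$$
The determinants $1-\zeta^2$ and $1-\zeta$ are units, and $dr_i'=u_i^2+ms'$. Drop the primes.

In every case we now have
$$B=\mathcal O\langle s,u_i,r_i:1\le i\le\nu\rangle,\qquad du_i=ds=0,\qquad dr_i=u_i^2+ms .$$

## 5. A splitting theorem

Define an algebra with zero differential by
$$\bar B=\mathcal O[s]\langle u_1,\dots,u_\nu\rangle/(u_i^2+ms),\qquad s\text{ central}.$$
Let $I$ be the kernel of the dg algebra map $B\to\bar B$ that sends each $r_i$ to $0$.

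Call a word *normal* if it has the form $u_{i_1}\cdots u_{i_l}s^k$, with $k,l\ge0$ and adjacent indices distinct. The set $\mathcal N$ of normal words is an $\mathcal O$-basis of $\bar B$. Indeed, $\bar B$ is the free product over $\mathcal O[s]$ of algebras with bases $\{1,u_i\}$. The rank of $\bar B_j$ is $1$ for $\nu=1$, and $j+1$ for $\nu=2$. Let $\mathcal N_i\subset\mathcal N$ consist of the words not beginning with $u_i$.

**Lemma 3.** *Let $p=2$. Left multiplication by $x_1+x_2$ is injective on $\bar B/2$. If $m\equiv2\pmod4$, the same holds for $x_1$ and for $x_2$.*

*Proof.* Modulo 2, each listed element is $\mu_1u_1+\mu_2u_2$ with $\mu_1\mu_2\ne0$. Since $u_i^2=0$ in $\bar B/2$, it sends distinct normal words to nonzero elements with disjoint supports. ∎

**Lemma 4.** *The ideal $I$ is a free left $B$-module on the elements*
$$r_iv,\qquad(u_i^2+ms)v,\qquad(r_iu_i+u_ir_i)v,\qquad(su_i-u_is)v\qquad(1\le i\le\nu,\ v\in\mathcal N_i).$$
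*The differential sends the first to the second, and the third to $m$ times the fourth.*

*Proof.* We use the classical Schreier-basis argument. Order the words of each degree by length, and then lexicographically with $r_i>s>u_l$. The listed elements have leading words
$$r_iv,\qquad u_iu_iv,\qquad r_iu_iv,\qquad su_iv,$$
each with coefficient one. These are exactly the non-normal words all of whose proper suffixes are normal. Every non-normal word has exactly one such suffix.

By triangularity, the normal words together with the products (word)·(listed element) form an $\mathcal O$-basis of $B$. The products lie in $I$, and the normal words map to a basis of $\bar B$. So the products form a basis of $I$. The differentials follow from the Leibniz rule. ∎

Let $L$ be the graded free $\mathcal O$-module on the elements $(su_i-u_is)v$. Write $L(t)$ for its Poincaré series, and put
$$\Theta(t)=\frac1{1-(1+t)L(t)},\qquad \Delta=(1-2t)(1+t^2).$$
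Counting words gives
$$\begin{array}{lll}\nu=1:&L=\dfrac{t^3}{1-t^2},&\Theta=\dfrac{1-t}{1-t-t^3},\\[3mm] \nu=2:&L=\dfrac{2t^3}{(1-t)(1-t^2)},&\Theta=\dfrac{(1-t)^2}{\Delta}.\end{array}$$

Let $M=W\otimes B$ be a right dg module, free on finitely many homogeneous generators. Put $\bar M=M\otimes_B\bar B$. Call $M$ *split* if $H(M)\to H(\bar M)$ is a split surjection of graded $\mathcal O$-modules.

**Proposition 5.**

*(i) If $dW\subset W\otimes\mathcal O\langle u_1,\dots,u_\nu\rangle$, then $M$ is split.*

*(ii) If $M$ is split, then $H(M)$ is the direct sum of $H(\bar M)$ and the following further summands.*

- *Each summand $\mathcal O$ of $H_k(\bar M)$ contributes copies of $\mathcal O/m$, with generating series $t^kL\Theta$.*
- *Each torsion summand $\mathcal O/q$ of $H_k(\bar M)$ contributes copies of $\mathcal O/(q,m)$, with generating series $t^k(\Theta-1)$.*

*Proof.* Let $\mathbb K$ be the Koszul complex $\mathcal O\xrightarrow{m}\mathcal O$, in degrees 1 and 0. By Lemma 4 there is an exact sequence
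$$0\to M'\to M\to\bar M\to0,\qquad M'=M\otimes_BI\simeq M\otimes L\otimes\mathbb K .$$

(i) Let $P\subset B/m$ be spanned by the words $ws^k$ and $wr_iv$, where $w$ is any word in the $u$'s and $v\in\mathcal N_i$. Modulo $m$ we have $d(wr_iv)=\pm wu_i^2v$. Every non-normal word $w's^k$ is uniquely of the form $wu_i^2v$. Hence $P$ is a subcomplex, and $P\to\bar B/m$ is a quasi-isomorphism.

The subcomplex $P$ is closed under left multiplication by the $u_i$. So the hypothesis makes $W\otimes P$ a subcomplex of $M/m$. Filtering by the degree in $W$ shows that it maps quasi-isomorphically to $\bar M/m$. Thus $M/m\to\bar M/m$ has a section in the derived category of $\mathcal O$. Equivalently, the connecting morphism $\delta:\bar M\to M'[1]$ satisfies $\delta\otimes\mathbb K=0$.

By naturality, the composite
$$\bar M\xrightarrow{\ \delta\ }M'[1]\longrightarrow M'[1]\otimes\mathbb K$$
is zero. The second arrow is split injective, because $M'\simeq M\otimes L\otimes\mathbb K$ and the multiplication of the Koszul algebra splits $\mathbb K\to\mathbb K\otimes\mathbb K$. Therefore $\delta=0$, and $M$ is split.

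(ii) A free complex over a principal ideal domain is determined up to homotopy by its homology. So
$$M\simeq\bar M\oplus(M\otimes L\otimes\mathbb K).$$
Since $L$ begins in degree 3, iteration gives $M\simeq\bigoplus_{l\geq0}\bar M\otimes(L\otimes\mathbb K)^{\otimes l}$.

Now $\mathbb K\otimes\mathbb K\cong\mathbb K\oplus\mathbb K[1]$. Hence the terms with $l\ge1$ form a sum of shifts of $\bar M\otimes\mathbb K$, with generating series
$$\sum_{l\geq1}L^l(1+t)^{l-1}=L\Theta.$$
The claim follows from the universal coefficient theorem and the identity $(1+t)L\Theta=\Theta-1$. ∎

## 6. Proof of Theorem A

The groups are finitely generated, so it suffices to check the formulas at each prime. The case $p=2$ with $m$ odd was settled in §2.

### 6.1 Untwisted coefficients

The space $E(F)$ is contractible. By Proposition 1 and excision, for $j\geq1$,
$$H_j^+(R_n)\cong H_{j+1}(E(F),E(Y))\cong\bigoplus_{i=1}^\nu H_{j+1}(E(D_i),E(\partial D_i)).$$

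Apply (F2) to $(D_i,\partial D_i)$, with one generator in each of degrees 2 and 4. Under the Thom isomorphism, cap product with $\xi_l$ is multiplication by $\langle\xi_l,S^3/S_i\rangle=\pm2\delta_{il}$. Lowering degrees by two, we obtain
$$H_j^+(R_n)\otimes\mathcal O\cong\bigoplus_iH_{j-1}(M_i),\qquad M_i=B\oplus\epsilon B,\quad|\epsilon|=2,\quad d\epsilon=2x_i .$$
Each $M_i$ is split, by Proposition 5(i).

When $x_i=u_i$, left multiplication by $2x_i$ on $\bar B$ is given by
$$v\mapsto2u_iv,\qquad u_iv\mapsto-2m\,vs\qquad(v\in\mathcal N_i).$$
In the remaining case, $x_i$ acts by a split injection of $\mathcal O$-modules, by Lemma 3. So in every case $H(\bar M_i)=\bar B/2x_i\bar B$.

**The case $\nu=1$.** Here $p$ is odd. The quotient is $\mathcal O$ in degree zero and $\mathcal O/m$ in each positive even degree. By Proposition 5(ii), the summands $\mathcal O/m$ of $H^+$ have generating series
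$$t\Big(\frac{t^2}{1-t^2}+L\Big)\Theta=\frac{t^3}{1-t-t^3}=\sum_jf_jt^j .$$

**The case $\nu=2$.** We find
$$H_k(\bar M_i)\cong\mathcal O\oplus(\mathcal O/2)^{\lceil k/2\rceil}\oplus(\mathcal O/q)^{\lfloor k/2\rfloor},$$
where $q=2m$ if $4\mid m$, and $q=m$ otherwise. For $p=2$ and $m\equiv2\pmod4$, this is another way of writing $\mathcal O\oplus(\mathcal O/2)^k$.

Apply Proposition 5(ii), with $j=k+1$. The first and third terms give one free summand in each degree, together with torsion summands counted by
$$t\Big(\frac{L}{1-t}+\frac{t^2}{(1-t)(1-t^2)}\Big)\Theta=\frac{t^3}{(1-t)\Delta}=\sum_j\Big\lfloor\frac{2^j}5\Big\rfloor t^j .$$
Of these, $\lfloor(j-1)/2\rfloor$ are the original copies of $\mathcal O/q$, and the rest are $\mathcal O/m$.

The middle term gives copies of $\mathcal O/2$, counted by
$$\frac{t^2\,\Theta}{(1-t)(1-t^2)}=\frac{t^2}{(1+t)\Delta}.$$
The sum of the last two series is
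$$\frac{t^2}{(1-t^2)(1-2t)}=\sum_j\Big\lfloor\frac{2^j}3\Big\rfloor t^j .$$
There are two modules $M_i$, so this proves (2).

### 6.2 Twisted coefficients

Use the presentation $G=\langle\rho,\mathbf j\mid\mathbf j\rho\mathbf j^{-1}\rho,\ \mathbf j^2\rho^{-m}\rangle$. At $(\rho,\mathbf j)=(1,-1)$, the Fox derivatives of the two relators are $(0,0)$ and $(-m,0)$. Together with Poincaré duality, this gives
$$H_k(Y;\mathbb Z^-)=\mathbb Z_2,\ \mathbb Z_m,\ \mathbb Z_2,\ 0\qquad(k=0,1,2,3).$$
The group $H_1$ is generated by the loop $\rho$. We apply (F2) to $Y$.

**Odd $p$.** We may take $M=eB\oplus yB$, with $|e|=1$, $|y|=2$ and $dy=me$. This module is split, and $H_j(\bar M)=\bar B_{j-1}/m$. So $H(M)$ is a sum of copies of $\mathcal O/m$, with generating series
$$\frac{t\,\Theta}{1-t}=\frac t{1-t-t^3}=\sum_j f_{j+2}t^j\quad(\nu=1),\qquad\frac{t\,\Theta}{(1-t)^2}=\frac t\Delta\quad(\nu=2).$$
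This completes (1). Moreover,
$$\frac t\Delta=\frac15\Big(\frac2{1-2t}+\frac{t-2}{1+t^2}\Big),$$
so its $j$-th coefficient is $b'$. This proves (3) at odd primes.

**$p=2$ and $m$ even.** Take $W$ with basis $w_0,w_1,w_2,w_3,e,y$, where $|w_k|=k$, $|e|=1$ and $|y|=2$. Its nonzero boundaries are $\partial w_1=2w_0$, $\partial y=me$ and $\partial w_3=2w_2$. For degree reasons, the differential of $M=W\otimes B$ has the form
$$\begin{gathered}dw_0=de=0,\qquad dw_1=2w_0,\qquad dy=me+w_0\ell,\qquad dw_2=w_0\ell',\\ dw_3\in2w_2+w_1\ell''+eB_1+w_0B_2,\end{gathered}$$
with $\ell,\ell',\ell''\in B_1$.

We need these elements only modulo 2, where $W/2=H_*(Y;\mathcal O/2)$. By (F2) and Lemma 2, $\ell$ and $\ell'$ form a basis of $B_1/2$.

The functional "coefficient of $w_1$" on $H_1(Y;\mathbb F_2)$ is nonzero and kills $e=[\rho]=[g_2g_1^{-1}]$. It is therefore $\alpha_1+\alpha_2$. Since $d^2w_3=0$ gives $\ell'=-\ell''$, Lemma 2 yields
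$$\ell'\equiv\sum_i\langle(\alpha_1+\alpha_2)\alpha_i^2,\sigma\rangle\,x_i=x_1+x_2\pmod2 .$$

Let $M^0\subset M$ be the dg submodule on all generators except $w_3$. It is split, by Proposition 5(i). Put
$$Z=w_0\bar B\oplus e\bar B,\qquad N=Z\big/\big(2w_0\bar B+w_0\ell'\bar B+(me+w_0\ell)\bar B\big).$$

*Claim: the composite $N\to H(\bar M^0)\to H(\bar M)$ is an isomorphism.*

Let $\sum_k w_k\beta_k+e\beta_e+y\beta_y$ be a cycle of $\bar M$. The $w_2$-component of its boundary gives $\beta_3=0$. The $e$-component then gives $\beta_y=0$. The $w_0$-component gives $2\beta_1+\ell'\beta_2=0$, so $\beta_2=2\beta$ for some $\beta$, by Lemma 3.

After subtracting $d(w_3\beta)$ we have $\beta_2=0$, and hence $\beta_1=0$. The cycle now lies in $Z$. This proves surjectivity.

If the boundary of a chain lies in $Z$, its $w_2$-component vanishes. The chain then has no $w_3$-component, so its boundary is zero in $N$. This proves injectivity, and the claim.

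It follows that $H(M^0)\to H(\bar M^0)\to H(\bar M)$ is a composite of split surjections. It factors through $H(M)$, so $M$ is split.

It remains to compute $N$. By Lemma 3, the space $\bar B_j/(2\bar B_j+\ell'\bar B_{j-1})$ has dimension $(j+1)-j=1$ over $\mathcal O/2$. Left multiplication by $\ell$ maps $\bar B_{j-1}$ to this space. Its cokernel is the degree $j$ part of
$$\bar B/(2\bar B+u_1\bar B+u_2\bar B)=(\mathcal O/2)[s].$$
So the map is zero for even $j$ and onto for odd $j$. In the odd case, choose a basis of $\bar B_{j-1}$ with all but one element in its kernel. The presentation of $N$ then gives
$$H_j(\bar M)\cong\begin{cases}(\mathcal O/m)^{j}\oplus\mathcal O/2,&j\text{ even},\\ (\mathcal O/m)^{j-1}\oplus\mathcal O/2m,&j\text{ odd}.\end{cases}$$

Apply Proposition 5(ii). The terms $\mathcal O/m$ and $\mathcal O/2m$ give summands counted by $t\Theta/(1-t)^2=t/\Delta$. Exactly one in each odd degree is $\mathcal O/2m$, and the others are $\mathcal O/m$.

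The terms $\mathcal O/2$ give copies of $\mathcal O/2$, counted by $\Theta/(1-t^2)$. Finally,
$$\frac t\Delta+\frac{\Theta}{1-t^2}=\frac1{(1+t)(1-2t)}=\sum_j\frac{2^{j+1}+(-1)^j}3\,t^j ,$$
whose $j$-th coefficient is $a'$. This proves (3), and completes the proof of Theorem A. ∎

## 7. Consequences

*Proof of Corollary B.* For $j\geq3$ we have $b\geq c\geq1$. So the statement for quandle homology follows from Theorem A(2).

The rack complex is the direct sum of the quandle complex and the degenerate complex [LN]. The degenerate complex is a shifted tensor product of the augmented rack complex and the quandle complex [PP, Theorem 7.1]. By the Künneth theorem, its homology in degree $j$ is a sum of tensor and Tor products of quandle homology with augmented rack homology of lower degree. Induction on $j$ shows that the same integer annihilates the torsion in rack homology. ∎

Put $\Lambda'=\Lambda[\frac12]$, $C'=C(R_n)[\frac12]$ and $\mathcal H_j=H_j(C')$.

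**Proposition 6.** *With $T$ acting on $H_j^\pm$ by $\pm1$, we have*
$$\mathcal H_j\oplus\mathcal H_{j-1}\cong\big(H_j^+(R_n)\oplus H_j^-(R_n)\big)[\tfrac12].$$
*This determines the $\mathcal H_j$ recursively from $\mathcal H_0=\Lambda'/(T-1)$. For every $\Lambda'$-module $A$ and every $j\ge2$,*
$$H^j_{\rm TQ}(R_n;A)\cong\bigoplus_{i=0}^2\operatorname{Ext}^i_{\Lambda'}(\mathcal H_{j-i},A),\qquad H_j^{\rm TQ}(R_n;A)\cong\bigoplus_{i=0}^2\operatorname{Tor}_i^{\Lambda'}(\mathcal H_{j-i},A).$$

*Proof.* Let $\tau$ be the chain map that negates every entry of a tuple. The map $(x_1,\dots,x_j)\mapsto(-1)^{j+1}(x_1,\dots,x_j,0)$ is a null-homotopy of $T-\tau$. Hence $T^2-1=(T-\tau)(T+\tau)$ is null-homotopic. Taking its cone gives
$$C'\oplus C'[1]\simeq C'/(T^2-1)=C'/(T-1)\oplus C'/(T+1)$$
in the derived category of $\Lambda'$.

Each complex on the right is a complex over the principal ideal domain $\mathbb Z[\frac12]$, with $T$ acting by a scalar. So it is isomorphic to the sum of its shifted homology modules. This property passes to the direct summand $C'$. The formulas follow, since $\Lambda'$ has global dimension two. ∎

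**Comparison with published values.** Theorem A gives $H_2^{\rm TQ}(R_3;R_3)=\mathbb Z_3^2$, as in [CES]. It also gives
$$H_4^+(R_8)=\mathbb Z^2\oplus\mathbb Z_2^4\oplus\mathbb Z_4^4\oplus\mathbb Z_8^2,$$
which agrees with the computation reported in [NP2, §3].

The arXiv version of [NP2] also lists $H_3^+(R_n)=\mathbb Z^2\oplus\mathbb Z_n^2$ for $n=8,16$, whereas Theorem A has an additional $\mathbb Z_2^2$. Here is an independent check that a direct summand $\mathbb Z_2$ is present.

Write $n=2m$. The 2-cycle $(0,m)$ vanishes in the orbit quandle $R_2$, so its class is torsion [LN]. It is therefore killed by 2, by the computation of $H_2^+$ in [NP2]. The chain map $w\mapsto(w,1)+(w*1,1)$ sends it to $z=(0,m,1)+(2,2+m,1)$, so $2[z]=0$.

Consider two mod 2 quandle 2-cocycles. The first is $\phi(x,y)=\lfloor(2y-x)/n\rfloor$ for $0\le x,y<n$. The second is the indicator function $\psi(x,y)$ of "$x\equiv2\bmod4$ and $y$ is odd". Their cup product as shadow 1-cocycles [Cl] is the quandle 3-cocycle
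$$(x,y,w)\mapsto\phi(x,y)\psi(x*y,w)+\phi(x,w)\psi(x*w,y*w).$$
It takes the value 1 on $z$. So $[z]$ generates a direct summand $\mathbb Z_2$.

## 8. Proof of Theorem C

The quandle operation on $A$ is $x*y=Tx+(1-T)y$. Put $A_0=(1-T)A$. If $A_0=0$, all coboundary maps vanish, and $H^2_{\rm TQ}(A;A)=A^{|A|(|A|-1)}$. So assume $A_0\ne0$.

Let $\mathcal M$ be the $\Lambda$-module with generators $[x]$ for $x\in A$, and relations
$$[0]=0,\qquad[x*y]=T[x]+(1-T)[y].$$
The augmentation $(x)\mapsto1$ gives a splitting $\operatorname{coker}\partial_2\cong\Lambda\oplus\mathcal M$. Composition with $\partial_2$ therefore gives an injection
$$\operatorname{Ext}^1_\Lambda(\mathcal M,A)=\operatorname{coker}\big(\operatorname{Hom}(C_1,A)\to\operatorname{Hom}(\operatorname{im}\partial_2,A)\big)\hookrightarrow H^2_{\rm TQ}(A;A).$$

The map $[x]\mapsto x$ is a surjection $\mathcal M\to A$. Hence $|\operatorname{Hom}(\mathcal M,A)|\ge|A|$.

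Setting $y=0$ or $x=0$ in the relations gives $[Tx]=T[x]$ and $[(1-T)y]=(1-T)[y]$. It follows that $[x+z]=[x]+[z]$ for $z\in A_0$. Thus $z\mapsto[z]$ is a $\Lambda$-linear isomorphism $A_0\to(1-T)\mathcal M$. In particular, $\mathcal M$ is a torsion $\Lambda$-module.

The ring $\Lambda$ has global dimension two. So $\mathcal M$ has a finitely generated projective resolution of length two, and the alternating sum of its ranks is zero. A finitely generated projective module $P$ satisfies $|\operatorname{Hom}(P,A)|=|A|^{\operatorname{rank}P}$. Therefore
$$|\operatorname{Ext}^1(\mathcal M,A)|=|\operatorname{Hom}(\mathcal M,A)|\cdot|\operatorname{Ext}^2(\mathcal M,A)| .$$

Choose a simple submodule $\kappa=\Lambda/\mathfrak m$ of $A_0$. It embeds in $\mathcal M$, and it is a quotient of the ring $A$. Since $\operatorname{Ext}^3$ vanishes, $\operatorname{Ext}^2(\mathcal M,A)$ surjects onto $\operatorname{Ext}^2(\kappa,\kappa)$. The latter is nonzero, because $\Lambda_{\mathfrak m}$ is regular of dimension two.

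We conclude that $|H^2_{\rm TQ}(A;A)|>|A|$. This group is an $A$-module, so it cannot be cyclic. ∎
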